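\documentclass[aps,prd,amsmath,amssymb,reprint,nofootinbib]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{result}{Result}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Instability of the de-Sitter spacetime to all orders in $\alpha'$.\\
The general homogeneous case.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the de-Sitter vacua of $O(d,d)$-invariant string cosmology to all orders in $\alpha'$, keeping every multitrace term and making no ansatz for the homogeneous metric and Kalb-Ramond field. For generic charges the equations reduce to one quadrature. We prove that every de-Sitter solution is unstable, including the branch with decreasing generalized dilaton, which has so far been regarded as stable. For an analytic action, the initial data that evolve to an expanding de-Sitter state have measure zero. Near a non-degenerate isotropic vacuum on that branch, a small Kalb-Ramond velocity $\dot b$ reverses the expansion after $\frac12\ln(4H_0/\|\dot b\|)$ e-folds, and we determine the final state.
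\end{abstract}

\maketitle

\section{Introduction}

Whether string theory admits a stable de-Sitter vacuum is an open question, and the swampland conjectures propose that it does not \cite{Obied,Garg,Ooguri}. At tree level a worldsheet argument excludes a large class of backgrounds with the full de-Sitter isometry \cite{Kutasov}. Backgrounds with a rolling dilaton do not have this isometry.

Duality gives access to such backgrounds at all orders in $\alpha'$. When the fields depend only on time, the tree-level action in $d+1$ dimensions has a global $O(d,d)$ symmetry \cite{MV1,MV2,Sen,Meissner97}. The spatial metric $g$, the Kalb-Ramond field $b$ and the dilaton $\phi$ then enter through the generalized dilaton $\Phi=2\phi-\ln\sqrt{\det g}$ and the matrix
\begin{equation}
\cS=\begin{pmatrix} bg^{-1} & g-bg^{-1}b\\ g^{-1} & -g^{-1}b\end{pmatrix}.
\end{equation}
Hohm and Zwiebach \cite{HZ} showed that field redefinitions bring the action to the form
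\begin{align}\label{eq:HZ}
I=\int dt\,e^{-\Phi}\Big[&-\dot\Phi^2-\Lambda\nonumber\\
&+\sum_{k\ge1}\alpha'^{k-1}\big(c_k\Tr\,\dot{\cS}^{2k}+\text{multitrace}\big)\Big],
\end{align}
where $c_1=-\frac18$ and we have allowed for a cosmological term $\Lambda$. For suitable coefficients this action has non-perturbative de-Sitter solutions \cite{HZ,HZdS}.

Under isotropic perturbations these solutions are stable when $\dot\Phi<0$ \cite{BF,NR,Iso,Liu}. Bieniek, Chojnacki, Kwapisz and Meissner \cite{Aniso} examined diagonal anisotropies with $b=0$. They found no stable de-Sitter solution through order $\alpha'^3$, and left the non-perturbative vacua open.

Here we prove that no theory of the form \eqref{eq:HZ} has a stable de-Sitter solution, whatever the coefficients and the sign of $\dot\Phi$. The unstable direction is the Kalb-Ramond field. We derive the general equations in Sec.~\ref{sec:eq}. In Sec.~\ref{sec:exact} we integrate them, prove the instability, and show that almost no solution of an analytic theory ends in de-Sitter expansion. In Sec.~\ref{sec:near} we follow the decay for all times, and show that T-duality does not undo it on a compact space.

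\section{Anisotropic perturbations}\label{sec:eq}

The all-order equations for diagonal metrics with $b=0$ were put in Hamiltonian form by Gasperini and Veneziano \cite{GV}. Their de-Sitter solutions were studied by Liu, Padilla, Saffin and Smith \cite{Liu}, who trace the known instability to the branch $\dot\Phi>0$. A $b$-field on an isotropic metric was included in \cite{BCF}.

The closest work is that of N\'u\~nez and Rost \cite{NR}. They derived the covariant equations with all multitrace terms, analysed them for commuting $g$, $\dot g$ and $\dot b$, and classified de-Sitter solutions with $\dot\Phi<0$ as stable. Within that ansatz they also found that directions carrying a certain block of the Noether charge have bounded scale factors. We shall remove the ansatz and see that this effect destroys the stability.

Two of our steps have precedents at lowest order in $\alpha'$. There the general solution was found using $O(d,d)$ covariance \cite{MV2}, and a time-dependent $b$ is known to prevent isotropic expansion at late times \cite{CLW}.

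\subsection{The non-perturbative approach}

Throughout, $d\ge2$, $\|\cdot\|$ is the operator norm and $\langle A,B\rangle=\tr A^TB$. Vectors of rates and charges are identified with diagonal matrices. For a $d\times d$ matrix $X$ put
\begin{equation}
\cM(X)=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad
J=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\end{equation}
and let $\eta=\cM(1)$ be the $O(d,d)$ metric. A \emph{frame} is a matrix $\cV$ with $\cV^T\cV=\eta\cS$ and $\cV^TJ\cV=\eta$. If $g=e^Te$, one frame is
\begin{equation}
\cV_0=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}
\begin{pmatrix}e^{-T}&-e^{-T}b\\0&e\end{pmatrix},
\end{equation}
and all others are $\diag(k_1,k_2)\cV_0$ with $k_1,k_2\in O(d)$. The two blocks in the left column of $\sqrt2\,\cV$ are $u=k_1e^{-T}$ and $v=k_2e^{-T}$, so that
\begin{equation}\label{eq:uv}
u^Tu=v^Tv=g^{-1}.
\end{equation}
Direct multiplication shows that the symmetric part of $\dot\cV\cV^{-1}$ is $-\cM(X)$, where
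\begin{equation}
X=\tfrac12\,u\,(\dot g+\dot b)\,v^T .
\end{equation}
The antisymmetric part is block diagonal, and we remove it by a choice of $k_1(t)$ and $k_2(t)$. In this parallel frame
\begin{equation}\label{eq:frame}
\dot\cV=-\cM(X)\cV,\qquad \dot u=-Xv,\qquad \dot v=-X^Tu .
\end{equation}
Conversely, every continuous $X(t)$ defines a configuration $(g,b)$ through \eqref{eq:frame}, because this flow preserves $\cV^TJ\cV$.

We have $\cS\dot\cS=-2\cV^{-1}\cM(X)\cV$ and $\dot\cS^2=-(\cS\dot\cS)^2$. Hence
\begin{equation}
\Tr\,\dot\cS^{2k}=2(-4)^k\,\tr(X^TX)^k ,
\end{equation}
and the action, with all its multitrace terms, becomes
\begin{equation}\label{eq:action}
I=\int dt\,e^{-\Phi}\big[-\dot\Phi^2-F(X)\big].
\end{equation}
Here $F=\Lambda-\tr X^TX+O(X^4)$, and
\begin{equation}\label{eq:inv}
F(k_1Xk_2^T)=F(X),\qquad k_1,k_2\in O(d).
\end{equation}
By a non-perturbative theory we mean any $C^2$ function $F$ obeying \eqref{eq:inv} on an open invariant domain. Further hypotheses will be stated where they are used. We write $f(h)$ for the restriction of $F$ to diagonal matrices. It is symmetric in the $h_i$ and even in each of them.

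Equation \eqref{eq:inv} implies $\nabla F(k_1Xk_2^T)=k_1\nabla F(X)k_2^T$. Taking $k_1=k_2$ diagonal shows that $\nabla F$ is diagonal at a diagonal matrix. Therefore
\begin{equation}\label{eq:grad}
\nabla F(UhV^T)=U\,\nabla f(h)\,V^T,\qquad U,V\in O(d).
\end{equation}
Differentiating \eqref{eq:inv} with respect to $k_1$ and $k_2$ gives
\begin{equation}\label{eq:sym}
\nabla F\,X^T=X\,\nabla F^T,\qquad X^T\nabla F=\nabla F^TX .
\end{equation}

A general variation of $\cS$ is produced by $\delta\cV=-\cM(Y)\cV$ with $Y(t)$ arbitrary. Then
\begin{equation}
\delta(\dot\cV\cV^{-1})=-\cM(\dot Y)+[\cM(Y),\cM(X)].
\end{equation}
The commutator is antisymmetric, so $\delta X=\dot Y$. Varying also the lapse and $\Phi$, we obtain the complete system
\begin{align}
e^{-\Phi}\nabla F(X)&=P,\label{eq:P}\\
\dot\Phi^2&=F-\langle X,\nabla F\rangle,\label{eq:n}\\
2\ddot\Phi&=-\langle X,\nabla F\rangle,\label{eq:Phi}
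\end{align}
where the \emph{charge} $P$ is a constant $d\times d$ matrix. This is Eq.~(2.24) of \cite{NR} written in the parallel frame.

A linear change of coordinates and constant shifts of $b$ and $\Phi$ allow us to take $g=u=v=1$, $b=0$ and $\Phi=0$ at $t=0$. The initial data are then $X_0=\frac12(\dot g+\dot b)|_{t=0}$ and the sign of $\dot\Phi(0)$, and $P=\nabla F(X_0)$.

\subsection{De-Sitter solutions}

A \emph{de-Sitter solution} has $g=e^{2\bar ht}$ and $b=0$, with
\begin{equation}\label{eq:dS}
\bar h=(\underbrace{H_0,\dots,H_0}_{n},0,\dots,0),\quad 2\le n\le d,\quad H_0\ne0 .
\end{equation}
This includes $dS_{d+1}$ and $dS_4\times T^6$. By the symmetries of $f$, the vector $\nabla f(\bar h)$ is a multiple of $\bar h$. If it were nonzero, \eqref{eq:P} would make $\Phi$ constant, contradicting \eqref{eq:Phi}. We recover the conditions of \cite{NR},
\begin{equation}\label{eq:fixed}
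\nabla f(\bar h)=0,\qquad f(\bar h)=c^2,\qquad \Phi=-ct .
\end{equation}
Any $\bar h\in\mathbb R^d$ obeying \eqref{eq:fixed} gives a solution, which we call a \emph{fixed point}. If $c=nH_0$ in the de-Sitter case, then $\phi$ is constant and the metric is de-Sitter in the Einstein frame as well.

The \emph{Hubble rates} $H_i(t)$ of a general solution are the eigenvalues of $\frac12g^{-1}\dot g$. We call a fixed point \emph{stable} if, for every $\delta>0$, all solutions with sufficiently close initial data keep their ordered Hubble rates within $\delta$ of those of the fixed point for $t\ge0$. This asks nothing of the scale factors, of $b$ or of $\Phi$, so it is a weak requirement.

\section{Exact solution to all-order anisotropic equations}\label{sec:exact}

Suppose first that $X(t)=Uh(t)V^T$ with constant $U,V\in O(d)$ and diagonal $h$. Put $\beta(t)=\int_0^th\,dt'$. Then \eqref{eq:frame} integrates to
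\begin{equation}\label{eq:Vsol}
\cV(t)=k\,e^{-\cM(\beta)}k^T\cV(0),\qquad k=\diag(U,V).
\end{equation}
In particular $U^Tu\pm V^Tv=e^{\mp\beta}(U\pm V)^T$, and \eqref{eq:uv} yields
\begin{equation}\label{eq:metric}
g^{-1}=W_+e^{-2\beta}W_+^T+W_-e^{2\beta}W_-^T,
\end{equation}
where $W_\pm=\frac12(U\pm V)$. The second term is absent when $U=V$, which is the case of a Bianchi I metric with $b=0$. It is the source of the instability. We treat zero and generic charge separately, and then give a bound valid for all charges.

\subsection{Zero charge}

Take any de-Sitter solution. By \eqref{eq:grad}, $\nabla F$ vanishes on the whole orbit $\{k_1\bar hk_2^T\}$, and $F=c^2$ there. Thus \emph{every} curve $X(t)$ in this orbit solves \eqref{eq:P}--\eqref{eq:Phi} with $P=0$ and $\Phi=-ct$.

First choose $X=U\bar h$, where $U$ rotates the $(1,2)$ plane by a constant angle $\theta\in(0,\pi)$. This is an $O(d,d)$ transform of the vacuum, of the type used in \cite{GMV}. By \eqref{eq:metric} the metric on that plane is $a^2\delta_{ij}$ with
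\begin{equation}
a^{-2}=\cos^2\tfrac\theta2\;e^{-2H_0t}+\sin^2\tfrac\theta2\;e^{2H_0t},
\end{equation}
and therefore
\begin{equation}\label{eq:tanh}
H_1=H_2=-H_0\tanh\big(2H_0t+\ln\tan\tfrac\theta2\big).
\end{equation}
As $\theta\to0$ the initial data approach those of the vacuum. Yet for $H_0>0$ both rates tend to $-H_0$, however small $\theta$ is.

Next let $\chi(t)$ be any smooth function. Leave the directions $3,\dots,d$ as in the vacuum, and on the $(1,2)$ plane take the metric $a^2\delta_{ij}$ with
\begin{equation}\label{eq:free}
\dot a/a=H_0\cos\chi(t),\qquad \dot b_{12}=2a^2H_0\sin\chi(t).
\end{equation}
The singular values of $X$ are $|\bar h_i|$ at all times, so $X(t)$ lies in the orbit and \eqref{eq:free} is an exact solution. If $\chi=0$ for $t\le1$ and $\chi=\pi$ for $t\ge2$, it coincides with the vacuum at early times and has two reversed rates at late times. This works for either sign of $H_0$. We have proved:

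\begin{result}\label{res:unstable}
For every $F$ and every value of $\dot\Phi$, all de-Sitter solutions are unstable. Moreover, their initial data do not determine their future: the solutions with these data contain an arbitrary function of time.
\end{result}

That $H$ and $\dot b$ enter the action through a sum of squares was noted in \cite{BCF}, and zero-charge solutions with $b\neq0$ appear in \cite{NR}. Free functions also occur on degenerate branches of Lovelock gravity \cite{Wheeler}.

A linear analysis cannot see Result~\ref{res:unstable}. For $n=d$, differentiating $\nabla F(H_0U)=0$ at $U=1$ shows that the Hessian of $F$ annihilates all antisymmetric matrices. So $b$ drops out of the quadratic action. Since $P=0$ is special, one might still hope that typical perturbations decay. The rest of the paper shows that for expanding vacua they do not.

\subsection{Generic charge}

Write $P=UpV^T$ with $U,V\in O(d)$ and $p$ diagonal. Call $P$ \emph{regular} if the $p_i^2$ are distinct. For $\tilde X=U^TXV$, Eqs.~\eqref{eq:sym} and \eqref{eq:P} give
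\begin{equation}
\tilde X_{ij}p_j=\tilde X_{ji}p_i,\qquad p_i\tilde X_{ij}=p_j\tilde X_{ji}.
\end{equation}
Hence $(p_i^2-p_j^2)\tilde X_{ij}=0$. For regular $P$ the matrix $\tilde X=h(t)$ is therefore diagonal at all times, and the equations become
\begin{equation}\label{eq:diag}
\nabla f(h)=e^{\Phi}p,\quad \dot\Phi^2=f-h\cdot\nabla f,\quad 2\ddot\Phi=-h\cdot\nabla f .
\end{equation}
These are the equations of a diagonal metric with $b=0$, and we solve them by the Legendre transform of \cite{GV}. Where $\nabla f$ has a $C^1$ local inverse $\psi$, put $G(z)=f(\psi(z))-z\cdot\psi(z)$. Then
\begin{equation}\label{eq:quad}
h=\psi(e^\Phi p),\qquad \dot\Phi^2=G(e^\Phi p).
\end{equation}
Since $\nabla G=-\psi$, the last equation of \eqref{eq:diag} follows from \eqref{eq:quad} wherever $\dot\Phi\ne0$.

\begin{result}\label{res:general}
For every $F$, each solution with regular charge has the form \eqref{eq:Vsol}, \eqref{eq:metric} with $h$ obeying \eqref{eq:diag}. It is a constant $O(d,d)$ transform of a diagonal solution with $b=0$.
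\end{result}

The $h_i$ are the Hubble rates of the diagonal solution. They need not be close to the Hubble rates $H_i$ of the actual metric \eqref{eq:metric}.

\subsection{A bound on the expansion}

Now let $P$ be arbitrary, and define the antisymmetric matrix
\begin{equation}
q=u^TPv-v^TP^Tu .
\end{equation}
Up to a factor it is the momentum conjugate to $b$. By \eqref{eq:frame},
\begin{equation}
\frac{d}{dt}(u^TPv)=-v^TX^TPv-u^TPX^Tu ,
\end{equation}
which is symmetric by \eqref{eq:sym}. So $q$ is constant and equals $P-P^T$.

The matrix $O=vu^{-1}$ is orthogonal by \eqref{eq:uv}, and
\begin{equation}\label{eq:qfactor}
q=u^T(PO-O^TP^T)u .
\end{equation}
The middle factor has norm at most $2\|P\|$. Let $a_1^2\le\dots\le a_d^2$ be the eigenvalues of $g(t)$, so that the singular values of $u$ are $1/a_i$. Let $s_1\ge s_2\ge\dots$ be the singular values of $q$. The norm of the $r$-th exterior power of a matrix is the product of its $r$ largest singular values. Applying this to \eqref{eq:qfactor} gives, for $r\le\mathrm{rank}\,q$,
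\begin{equation}\label{eq:bound}
(a_1\cdots a_r)^2\le\frac{(2\|P\|)^r}{s_1\cdots s_r}.
\end{equation}
In particular $s_1=s_2$, so $a_1a_2\le2\|P\|/\|q\|$ whenever $q\ne0$.

Suppose that $F$ is real analytic on a connected domain containing $X=0$. Near the origin $q=-2(X_0-X_0^T)+O(X_0^3)$. The sum of the squares of the $(d-1)\times(d-1)$ minors of $q$ is thus an analytic function of $X_0$ that does not vanish identically. Its zero set $Z$ is closed and has Lebesgue measure zero.

For $X_0\notin Z$ we can use \eqref{eq:bound} with $r=d-1$. We have $\ln(a_1\cdots a_d)=\int_0^t\sum_iH_i\,dt'$. Also $\ln a_d\le\int_0^t\max_iH_i\,dt'$, since no length grows faster than the largest Hubble rate. Hence, for all $t\geq0$,
\begin{equation}\label{eq:integral}
\int_0^t\Big(\sum_iH_i-\max_iH_i\Big)dt'\le\text{const}.
\end{equation}
If the rates are within $H_0/d$ of \eqref{eq:dS} with $H_0>0$, the integrand is at least $(n-1)H_0-(d-1)H_0/d\ge H_0/d$. This cannot persist forever.

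The same bound controls the Einstein frame, where de-Sitter metrics with a rolling dilaton have been sought \cite{Krishnan,Liu}. With $w=e^{2\phi/(d-1)}$ we have $dt_E=dt/w$, $a_i^E=a_i/w$ and $H_i^E=w(H_i-\dot w/w)$. Suppose that the $H_i$ and $\dot\phi$ are bounded, and that all $H_i^E\ge H_*>0$ as $t_E\to\infty$. Then $w$ is bounded away from zero at late times. If $q\neq0$, \eqref{eq:bound} makes $a_1^Ea_2^E$ bounded. But this product grows at least like $e^{2H_*t_E}$, a contradiction.

\begin{result}\label{res:global}
Every solution of every theory obeys \eqref{eq:bound}. Let $F$ be analytic as above and let $X_0$ lie outside the null set $Z$. Then the Hubble rates cannot stay within $H_0/d$ of an expanding de-Sitter solution as $t\to\infty$. If the $H_i$ and $\dot\phi$ are bounded, the solution cannot approach an expanding $dS_{d+1}$ in the Einstein frame either.
\end{result}

The initial data need not be close to a vacuum, and $\dot\Phi$ may change sign, as it does in pre-big bang models. The proof of \eqref{eq:bound} did not use \eqref{eq:n} or \eqref{eq:Phi}. It applies to any Lagrangian $L(\Phi,\dot\Phi,X)$ with the invariance \eqref{eq:inv}, with $P=-\partial L/\partial X$. A duality-invariant potential for $\Phi$ therefore leaves the bound intact.

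\section{Solutions near a fixed point}\label{sec:near}

We now describe the decay on the branch that was considered stable. Let $\bar h$ be a fixed point with $c>0$ at which the Hessian of $f$ is invertible. Such theories exist. For example, with $\alpha'=1$ the single-trace theory
\begin{equation}
f=\sum_i\big[-h_i^2+(3d+2)h_i^4-(2d+1)h_i^6\big]
\end{equation}
has a vacuum $\bar h=(1,\dots,1)$ with $c=d$, constant $\phi$, and Hessian $-(24d+8)\delta_{ij}$.

Take $\dot\Phi(0)<0$ and let $\epsilon=\|X_0-\bar h\|$ be small. The constants implied by $O(\cdot)$ below depend only on $f$ and $\bar h$. By Weyl's inequality for singular values we can write
\begin{equation}\label{eq:svd}
X_0=Uh(0)V^T,\qquad |h_i(0)-\bar h_i|\le\epsilon .
\end{equation}
We can also arrange $\det(UV)=1$. This is automatic if no $\bar h_i$ vanishes. Otherwise we may reverse the sign of one $h_i(0)$ with $\bar h_i=0$, together with the corresponding column of $U$.

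The inverse $\psi$ with $\psi(0)=\bar h$ exists on a ball around $0$, which we choose so small that $G\ge c^2/4$ on it. The vector $p=\nabla f(h(0))=O(\epsilon)$ lies in this ball. The solution of $\dot\Phi=-\sqrt{G(e^\Phi p)}$ decreases, so $e^\Phi p$ stays in the ball. The solution therefore exists for all $t\ge0$, with $\Phi\le-ct/2$. It follows that
\begin{equation}\label{eq:relax}
h(t)=\bar h+O(\epsilon e^{-ct/2}),\qquad \beta(t)=\bar ht+O(\epsilon),
\end{equation}
and that $\beta(t)-\bar ht$ converges.

For regular $P$, Result~\ref{res:general} and continuity show that this is the only solution with the given data. Almost all nearby data are regular. Indeed, $\nabla f$ is a local diffeomorphism, so the conditions $p_i=\pm p_j$ define a null set of $h(0)$. The map $(U,h(0),V)\mapsto X_0$ is smooth between manifolds of the same dimension $d^2$, so it sends null sets to null sets. For the remaining data we consider the solution just constructed.

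Equation \eqref{eq:relax} says that all the traces $\Tr\,\dot\cS^{2k}$ relax to their vacuum values, in agreement with the earlier stability analyses. The geometry behaves differently. The Hubble rates are the min-max values of the quotient $\rho(\xi)=-\xi^T\partial_t(g^{-1})\xi/(2\xi^Tg^{-1}\xi)$. By \eqref{eq:metric},
\begin{equation}\label{eq:rho}
\rho=\frac{\sum_ih_i\,(e^{-2\beta_i}x_i^2-e^{2\beta_i}y_i^2)}{\sum_i(e^{-2\beta_i}x_i^2+e^{2\beta_i}y_i^2)},
\end{equation}
where $x=W_+^T\xi$ and $y=W_-^T\xi$.

\subsection{Lifetime of the isotropic vacuum}

Let $n=d$ and $H_0>0$. Inserting \eqref{eq:relax} into \eqref{eq:rho} gives, uniformly in $\xi$ and $t\ge0$,
\begin{equation}\label{eq:rhoiso}
\rho=-H_0\tanh\Big(2H_0t+\ln\frac{|y|}{|x|}+O(\epsilon)\Big)+O(\epsilon e^{-ct/2}).
\end{equation}
The polar decomposition of $X_0$ is $R\Sigma$, with $R=UV^T=1+O(\epsilon)$ and $\Sigma=Vh(0)V^T=H_0+O(\epsilon)$. Let $\theta_1\ge\dots\ge\theta_d\ge0$ be the absolute values of the phases of the eigenvalues of $R$. The nonzero ones come in equal pairs. Since
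\begin{equation}
\frac{|y|^2}{|x|^2}=\frac{\xi^T(2-R-R^T)\xi}{\xi^T(2+R+R^T)\xi},
\end{equation}
the min-max values of $|y|/|x|$ are $\tan(\theta_j/2)$. Equation \eqref{eq:rhoiso} encloses $\rho$ between two monotone functions of $|y|/|x|$. The min-max principle therefore gives
\begin{align}\label{eq:profile}
H_j(t)=&-H_0\tanh\big(2H_0t+\ln\tan\tfrac{\theta_j}{2}+O(\epsilon)\big)\nonumber\\
&+O(\epsilon e^{-ct/2}).
\end{align}
For $\theta_j=0$ the first term is to be read as $H_0$.

The largest angle is fixed by the Kalb-Ramond velocity:
\begin{align}
\dot b(0)&=X_0-X_0^T=(R-1)\Sigma-\Sigma(R-1)^T\nonumber\\
&=H_0(R-R^T)+O(\epsilon\,\theta_1).
\end{align}
Thus $\|\dot b(0)\|=2H_0\theta_1(1+O(\epsilon))$, and $\theta_1>0$ exactly when $\dot b(0)\ne0$.

\begin{result}\label{res:life}
Near an expanding isotropic vacuum with $c>0$ and invertible Hessian, the Hubble rates are given by \eqref{eq:profile} for all $t\ge0$. If $\dot b(0)\ne0$, at least two of them tend to $-H_0$. The first reversal occurs after
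\begin{equation}\label{eq:efolds}
H_0t_*=\frac12\ln\frac{4H_0}{\|\dot b(0)\|}+O(\epsilon)
\end{equation}
e-folds.
\end{result}

The leading term depends on the theory only through $H_0$. Sixty e-folds would require $\|\dot b(0)\|\lesssim4e^{-120}H_0$.

\subsection{The final state}

Return to a general $\bar h$. Reverse the sign of each positive entry. If this takes an odd number of reversals, then reverse also one entry of smallest modulus. The outcome is $h^\flat=\sigma\bar h$, where $\sigma$ is a diagonal matrix of signs with $\det\sigma=1$, and
\begin{equation}\label{eq:flat}
h^\flat_i+h^\flat_j\le0\qquad(i\ne j).
\end{equation}
If $\bar h$ already obeys \eqref{eq:flat}, we take $\sigma=1$.

Replace $(U,h,\beta)$ by $(U\sigma,\sigma h,\sigma\beta)$. This changes neither $X$ nor the metric, and now $h\to h^\flat$. In terms of the original $U$, the new $W_+$ is $\frac12U(\sigma+U^TV)$. The function $K\mapsto\det(\sigma+K)$ is analytic on the connected group $SO(d)$ and is nonzero at $K=\sigma$. So $W_+$ is invertible for almost all $(U,V)$, and hence for almost all $X_0$.

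For such data $y=\omega x$ with a constant matrix $\omega$. It is antisymmetric, because $4x\cdot y=|U^T\xi|^2-|V^T\xi|^2=0$ for all $\xi$. With $z=e^{-\beta}x$ and $\omega_t=e^{\beta}\omega e^{\beta}$, Eq.~\eqref{eq:rho} reads
\begin{equation}\label{eq:pencil}
\rho=\frac{z^T(h-\omega_t^Th\,\omega_t)z}{z^T(1+\omega_t^T\omega_t)z}.
\end{equation}
The entries of $\omega_t$ are $\omega_{ij}e^{\beta_i+\beta_j}$. By \eqref{eq:flat} they converge, and the limit $\omega_\infty$ has nonzero entries only where $h_i^\flat+h_j^\flat=0$. Thus $h^\flat\omega_\infty=-\omega_\infty h^\flat$. The matrix in the numerator of \eqref{eq:pencil} tends to $(1+\omega_\infty^T\omega_\infty)h^\flat$, and the one in the denominator tends to $1+\omega_\infty^T\omega_\infty$. The min-max values of $\rho$ therefore tend to the entries of $h^\flat$.

\begin{result}\label{res:final}
For almost all data near a fixed point with $c>0$ and invertible Hessian, the solution is unique, exists for all $t\geq0$, and its Hubble rates converge to $h^\flat$. They return to their unperturbed values if and only if $\bar h_i+\bar h_j\le0$ for all $i\ne j$, that is, if and only if no comoving area grows on the fixed point.
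\end{result}

For $dS_4\times T^6$ the three expanding directions end up contracting. For $dS_{d+1}$ all directions end up contracting if $d$ is even, and all but one if $d$ is odd.

\subsection{Comments on the compact case}

On a torus, $O(d,d;\mathbb Z)$ identifies expansion with contraction. One may then ask whether the final state is just the original vacuum in another duality frame. To decide this we use the lowest momentum-winding mass in string units,
\begin{equation}
m(\cV)=\min_{0\ne N\in\mathbb Z^{2d}}|\cV N| ,
\end{equation}
which is duality invariant. On the solution \eqref{eq:dS} with periodic coordinates it decays like $e^{-|H_0|t}$. We use the finite volume of moduli space, following an idea of Horne and Moore \cite{HM}.

The values $g(0)$ and $b(0)$ are now part of the initial data. Put $\cW=k^T\cV(0)$ and $A=e^{-\cM(\bar h)}$. By \eqref{eq:Vsol} and \eqref{eq:relax},
\begin{equation}\label{eq:shadow}
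k^T\cV(t)=\big(1+O(\epsilon)\big)A^t\,\cW .
\end{equation}
The set of all frames is a copy of $O(d,d)$. For $d\geq2$ this group is semisimple, so its quotient by $O(d,d;\mathbb Z)$ has finite Haar measure \cite{BHC}. Left multiplication by $A$ preserves this measure.

By Poincar\'e recurrence, almost every $\cW$ returns arbitrarily close to itself in the quotient at arbitrarily large integer times. Next, the function $\ln m(A\cW)-\ln m(\cW)$ is bounded by $\|\bar h\|$. By Birkhoff's ergodic theorem $t^{-1}\ln m(A^t\cW)$ converges for almost every $\cW$, and recurrence forces the limit to be zero. Finally, $(\cW,h(0))\mapsto(\cS,\dot\cS)|_{t=0}$ is a smooth map between manifolds of the same dimension $2d^2$, so the exceptional data form a null set. Together with \eqref{eq:shadow} this proves:

\begin{result}\label{res:torus}
On a torus, for almost all data near a fixed point with $c>0$ and invertible Hessian, $t^{-1}\ln m\to0$. Up to T-duality, the moduli return to within $O(\epsilon)$ of their initial values at arbitrarily late times.
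\end{result}

The perturbed solution therefore does not decompactify, and no choice of duality frame restores the decay $m\sim e^{-|H_0|t}$ of the vacuum.

\section{Conclusions}

The absence of stable de-Sitter solutions, found in \cite{Aniso} through order $\alpha'^3$, holds for every non-perturbative completion \eqref{eq:action} once all homogeneous perturbations are allowed. The condition $\dot\Phi<0$ damps the duality-invariant traces, but it does not damp the rotation of $\dot g$ into $\dot b$. Near a non-degenerate expanding isotropic vacuum this rotation ends the expansion after the number of e-folds in \eqref{eq:efolds}. In analytic theories almost no initial data lead to lasting de-Sitter expansion.

These statements concern the vacuum equations with exact continuous $O(d,d)$ symmetry, in the field variables of \eqref{eq:HZ}. They do not decide whether the function $F$ of an actual string theory has de-Sitter critical points. They also do not cover matter sources or a potential for the ordinary dilaton $\phi$, such as the one used in \cite{Conzinu}, which breaks the symmetry. A stable de-Sitter vacuum needs some ingredient beyond \eqref{eq:HZ}.

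\end{document}
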